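\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\operatorname{wt}}

\title{\huge \bf Polynomial Gains from Coding Across Instances in Collocated Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study zero-error, worst-case block computation in a network of $n$ nodes that share a broadcast channel. The strategies known to be optimal in this model run a single-instance strategy on each instance of the block and compress its messages. The best rate obtainable in this way is $\log L(f)$, where $L(f)$ is the least number of transcripts of a single-instance strategy for $f$. For Boolean measurements, $L(f)$ is the decision tree size.

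We show that this rate can be polynomially far from optimal. There is a total Boolean function of $n$ Boolean measurements with $\log L(f)=\Theta(n)$ that can be computed with $O(n^{4/5}\log n)$ bits per instance. Thus the direct sum property fails polynomially for total functions in the broadcast model, even when a single instance is charged only the logarithm of its number of transcripts. The gain comes from linear coding across instances, and needs no promise or distribution on the measurements. Up to logarithmic factors, the gap can never be more than quadratic.

Coding across instances also helps for symmetric functions. There are symmetric functions of $b$-bit measurements for which every compressed single-instance strategy needs $\Omega(b)$ bits per node, while $O(\log b)$ bits per node suffice. A large alphabet is necessary here: for every symmetric function of Boolean measurements, $\log L(f)$ is within one bit of the optimal rate.
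\end{abstract}

\section{INTRODUCTION}
A sensor network usually evaluates the same function many times. Its nodes can therefore collect a block of measurements and treat the instances jointly. A basic question is how much this saves, and what form the best strategies take.

Kowshik and Kumar \cite{KK} studied this question in collocated networks, where all nodes hear every transmission, under the requirement of zero error on every input. They found the exact rate for threshold and delta functions, and bounds for interval functions and the maximum. Their worst-case strategies share one design. One fixes a strategy for a single instance, runs it on all instances in parallel, and encodes the messages with prefix-free codes chosen to equalize the total cost. We call these \emph{tree strategies}. A single-instance strategy with $L$ possible transcripts yields the rate $\log L$. For the AND of $n$ bits, this reduces the cost from $n$ bits to $\log(n+1)$ bits, which is optimal.

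In a tree strategy, the block serves only to let a message cost a fraction of a bit. In this paper we ask whether this is essentially the only benefit of block computation. A positive answer, even up to a constant factor, would reduce the worst-case block problem for every function to a problem about one instance. This is the form that the direct sum question of communication complexity takes in a network with many nodes. We show that the answer is negative by a polynomial margin.

In Section \ref{sec_tree}, we establish what tree strategies achieve. They are within one bit of optimal for every symmetric function of Boolean measurements. For arbitrary Boolean functions, their rate is at most the square of the optimal rate, up to logarithmic factors. This section mostly assembles known techniques, and sets the scale for what follows.

Section \ref{sec_linear} contains our main results. Theorem \ref{thm_main} gives a Boolean function of $n$ Boolean measurements for which every tree strategy needs $\Omega(n)$ bits per instance, while $O(n^{4/5}\log n)$ bits suffice. Theorem \ref{thm_symmetric_gap} gives a symmetric function of $b$-bit measurements for which every tree strategy needs $\Omega(nb)$ bits per instance, while $O(n\log b)$ bits suffice. In both cases, tree strategies improve on transmitting all the data by at most a constant factor.

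Our strategy uses syndromes of a linear code, taken across the instances of the block. Syndromes identify sparse patterns. In the worst case, however, nothing guarantees sparsity, and a dense pattern can be decoded wrongly without warning. We therefore use a decoded pattern only as advice on where to look for a certificate. The function is designed so that good advice gives a cheap certificate, while bad advice proves that an expensive transmission will make substantial progress.

\section{RELATED WORK}
Worst-case block computation in sensor networks was introduced by Giridhar and Kumar \cite{GK}, who found the order of the rate for type-sensitive and type-threshold functions. Kowshik and Kumar \cite{KK} obtained exact rates by extending the two-node result of Ahlswede and Cai \cite{AC}. For independent random sources and vanishing error, Ma, Ishwar and Gupta \cite{MIG} characterized the rates in terms of randomized strategies for a single instance.

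The direct sum question for two parties goes back to \cite{KRW} and \cite{FKNN}. Feder, Kushilevitz, Naor and Nisan \cite{FKNN} showed that the amortized deterministic cost of a total function is at least roughly the square root of its single-instance cost. They also exhibited a partial function with a logarithmic saving. Fractional covers, which underlie the square root bound, were developed in \cite{KKN}. Mackenzie and Saffidine \cite{MS} obtained a constant-factor saving for total two-party functions. A recent account of the problem is given in \cite{CKMS}. If only individual input bits may be queried, a direct sum theorem holds \cite{JKS}.

For two parties, the number of bits and the logarithm of the number of transcripts define the same complexity up to a constant factor \cite{KN}. For many nodes they do not, as the AND function shows, and the latter is the harder benchmark to beat. We are not aware of an earlier polynomial gain over this benchmark for a total function in the collocated model.

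Our construction borrows several ideas. Applying one linear code at several nodes, in order to obtain the syndrome of a sum, is due to K\"orner and Marton \cite{KM}. They rely on a source distribution under which the sum is sparse. The layout of our function, with an all-ones column that points to zeros in the other columns, is adapted from G\"o\"os, Pitassi and Watson \cite{GPW}. Sparse linear systems with expansion are a standard source of hard instances \cite{BW}, and our use of them resembles packed secret sharing \cite{FY}. We count leaves with a randomized adversary, in the manner of \cite{PI}.

\section{Worst Case Computation with Tree Strategies}\label{sec_tree}
We use the model of \cite{KK}. There are $n\ge2$ nodes, and node $j$ has a measurement $x_j$ in a finite alphabet. All functions are total, that is, defined on the whole product of the alphabets. Logarithms are to base $2$, and $[m]=\{1,\ldots,m\}$.

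In a \emph{strategy} for block length $N$, each node holds $N$ measurements. The bits broadcast so far determine whether the strategy stops and, if not, which node sends the next bit. That bit depends on the earlier bits and on the sender's measurements. At the end, every node must know all $N$ values of $f$. Let $D_N(f)$ be the least worst-case number of bits of such a strategy. The \emph{broadcast computation complexity} of $f$ is
\[
C(f)=\lim_{N\to\infty}\frac{D_N(f)}{N}.
\]
The limit exists because $D_N(f)$ is subadditive in $N$.

A strategy is a binary tree whose leaves are its possible transcripts. The inputs that lead to a given vertex form a \emph{box}, that is, a product of one set for each node. On the box of a leaf, the output is a function of the input of node $1$ alone, and also of the input of node $2$ alone. It is therefore constant, and we call such a box \emph{monochromatic}.

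Let $L(f)$ be the least number of leaves of a strategy for $N=1$. A node with a Boolean measurement either reveals it or sends a useless bit. Hence, for Boolean measurements, $L(f)$ is the least number of leaves of a decision tree for $f$.

\subsection{The rate of a tree strategy}
The following theorem is the general form of the coding argument of \cite{KK}, together with the fractional fooling set bound of \cite{KKN}.

\begin{definition}
Let $\kappa(f)$ be the largest total mass of a nonnegative measure on the inputs that gives mass at most $1$ to every monochromatic box.
\end{definition}

\begin{theorem}\label{thm_tree}
For every function $f$, we have $\log\kappa(f)\le C(f)\le\log L(f)\le D_1(f)$.
\end{theorem}
\textbf{Proof of achievability:} Take a tree with $L(f)$ leaves, and let $\ell(v)$ be the number of leaves below a vertex $v$. Visit the internal vertices from the root downwards. At $v$, the sender describes the next step of all instances that have reached $v$. It uses a Shannon code for the product distribution in which a child $w$ has probability $\ell(w)/\ell(v)$. The ideal codelengths of each instance add up to $\log L(f)$, and rounding costs at most one bit per vertex. Hence $D_N(f)\le N\log L(f)+L(f)$. Finally, $L(f)\le2^{D_1(f)}$ because the tree of a strategy is binary.

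\noindent\textbf{Proof of lower bound:} Let $\mu$ attain $\kappa(f)$. The projection of a leaf of a block strategy to any one instance is a monochromatic box. The leaf lies in the product of its $N$ projections, so it has mass at most $1$ under $\mu^{\otimes N}$. There are therefore at least $\kappa(f)^N$ leaves. $\Box$

One might try to improve a tree strategy by letting nodes send noisy versions of their measurements, as in \cite{MIG}. A \emph{randomized tree} is a finite tree in which the sender at each vertex chooses a child at random, with probabilities that depend on its measurement. Write $P(\tau|x)$ for the probability of the leaf $\tau$ on input $x$. We require $f$ to be constant on $\{x:P(\tau|x)>0\}$ for each $\tau$. The analogue of $\log L$ is the worst-case ideal codelength
\begin{equation}\label{eq_renyi}
\min_{q}\ \max_{x,\tau}\ \log\frac{P(\tau|x)}{q(\tau)}=\log\sum_\tau\max_xP(\tau|x),
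\end{equation}
where $q$ ranges over distributions on the leaves. This is the R\'enyi information cost of \cite{PP}. For Boolean measurements, randomization does not reduce it.

\begin{theorem}\label{thm_random}
If the measurements are Boolean, every randomized tree for $f$ satisfies
\[
\sum_\tau\max_xP(\tau|x)\ge L(f).
\]
\end{theorem}
\textbf{Proof:} See Appendix \ref{app_random}.

\subsection{Complexity of computing symmetric functions of Boolean measurements}
Let $f$ depend only on the number of ones among $n$ Boolean measurements. Its range may be any set. Let $\mathcal I$ be the partition of $\{0,\ldots,n\}$ into the maximal intervals on which $f$ is constant.

\begin{theorem}\label{thm_one_bit}
For every such $f$,
\begin{equation}\label{eq_leaves}
L(f)=\sum_{[a,b]\in\mathcal I}\left[\binom na+\binom nb-\binom{n-b+a}{a}\right],
\end{equation}
and $\log L(f)-1<C(f)\le\log L(f)$. Moreover, $C(f)=\log L(f)$ if every $[a,b]\in\mathcal I$ satisfies $a=0$, $b=n$ or $a=b$.
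\end{theorem}
\textbf{Proof of achievability:} By Theorem \ref{thm_tree}, it suffices to prove (\ref{eq_leaves}). The function is determined exactly when, for some $[a,b]\in\mathcal I$, at least $a$ ones and at least $c=n-b$ zeros have been heard. A smallest tree stops at the first such time. Its number of leaves thus does not depend on the order of the nodes (see also \cite{Weg}).

Suppose $a,c\ge1$. A sequence of answers that stops in $[a,b]$ ends with its $a$th one or its $c$th zero. The number of these sequences is
\[
\sum_{z=c}^{n-a}\binom{a-1+z}{z}+\sum_{s=a}^{b}\binom{c-1+s}{s}
=\binom na+\binom nb-\binom{a+c}{a}.
\]
The count is $\binom nb$ if $a=0$, and $\binom na$ if $c=0$. Both agree with (\ref{eq_leaves}).

\noindent\textbf{Proof of lower bound:} We use the fooling sets of \cite{KK} in every interval. For each $[a,b]\in\mathcal I$, choose the endpoint with the larger binomial coefficient, and put mass $1$ on each input with that number of ones. On a monochromatic box, the number of ones stays within one interval $[a,b]$. The box has a unique minimal and a unique maximal element, so it contains at most one input with $a$ ones and at most one with $b$ ones. Thus
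\[
\kappa(f)\ge\sum_{[a,b]\in\mathcal I}\max\left\{\binom na,\binom nb\right\}>\frac{L(f)}2.
\]
If $a=0$, $b=n$ or $a=b$, the term for $[a,b]$ in this sum equals the one in (\ref{eq_leaves}). Now apply Theorem \ref{thm_tree}. $\Box$

For an interval function, this replaces the gap $\log(b-a+2)$ of \cite{KK} by less than one bit.

\subsection{Complexity of computing general Boolean functions}
We use a theorem of Ehrenfeucht and Haussler \cite{EH}, in the form given in \cite{JRSW}. If $\{0,1\}^n$ can be covered by $s$ subcubes on each of which a Boolean function $f$ is constant, then $\log L(f)=O(\log^2s\cdot\log n)$. This yields the analogue of the square root bound of \cite{FKNN}.

\begin{theorem}\label{thm_quadratic}
For every $f:\{0,1\}^n\to\{0,1\}$,
\[
\log L(f)=O\big((C(f)+\log n)^2\log n\big).
\]
\end{theorem}
\textbf{Proof:} By linear programming duality, there is a distribution on monochromatic boxes that covers each input with probability at least $1/\kappa(f)$. Draw $s=\lceil n\kappa(f)\rceil$ boxes independently. Some input is missed with probability at most $2^ne^{-n}<1$, so a cover by $s$ boxes exists. By Theorem \ref{thm_tree}, $\log s\le C(f)+\log n+1$. $\Box$

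\section{Worst Case Computation with Linear Codes}\label{sec_linear}
We now show that a polynomial loss in Theorem \ref{thm_quadratic} cannot be avoided. We work over a prime field $\F_p$. The case $p=2$ gives the result for Boolean measurements, and a large $p$ gives the result for symmetric functions. We write $\wt(\cdot)$ for the number of nonzero entries of a vector. All implied constants are absolute.

\subsection{The pointer function}
Fix an integer $k\ge2$, and put
\[
m=k^2,\qquad T=k^3,\qquad S=1000k^3,\qquad \nu=mS=1000k^5.
\]
The network has $\nu$ nodes, divided into $m$ \emph{clusters} of $S$ nodes. Each node measures an element of $\F_p$, and $z_v\in\F_p^S$ is the vector of measurements of cluster $v$. The function depends on $z_v$ only through a sparse linear map.

\begin{lemma}\label{lem_matrix}
For every prime $p$ and every $k\ge2$, there is a matrix $H\in\F_p^{2T\times S}$ such that
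\begin{itemize}
\item[(i)] every row of $H$ has at most $2000k^2$ nonzero entries;
\item[(ii)] $\wt(\lambda H)>30k^2\min\{\wt(\lambda),k\}$ for every nonzero row vector $\lambda\in\F_p^{2T}$.
\end{itemize}
\end{lemma}
\textbf{Proof:} See Appendix \ref{app_matrix}.

Fix such a matrix. By (ii), it has full row rank. Write
\[
Hz_v=(y_v,y'_v),\qquad y_v,y'_v\in\F_p^T,
\]
and call $y_v(t)$ the $t$th \emph{check} of cluster $v$. Let $\mathbf 1$ be the all-ones vector and $e_t$ the $t$th unit vector in $\F_p^T$.

\begin{definition}[Pointer function]
Cluster $u$ is \emph{special with pointer $t$} if $Hz_u=(\mathbf 1,e_t)$. A pair $(u,t)$ is a \emph{witness} if cluster $u$ is special with pointer $t$, and $y_v(t)=0$ for every $v\ne u$. The function $F_{k,p}:\F_p^\nu\to\{0,1\}$ equals $1$ if there is a witness, and $0$ otherwise.
\end{definition}

One zero check shows that a cluster is not special. A nonzero check $y_v(t)$ rules out every witness $(u,t)$ with $u\ne v$. Reading one check takes $O(k^2)$ measurements, whereas reading all $k^3$ checks of a cluster takes only $O(k^3)$ measurements.

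\subsection{Complexity of computing the pointer function}
\begin{theorem}\label{thm_main}
For every sufficiently large $n$, there is a function $f:\{0,1\}^n\to\{0,1\}$ such that
\[
\log L(f)=\Omega(n)\qquad\text{and}\qquad C(f)=O(n^{4/5}\log n).
\]
\end{theorem}

We prove the two bounds as separate lemmas, for general $p$. Call a block strategy \emph{linear} if every transmission is one symbol of $\F_p$, equal to a linear combination of the sender's $N$ measurements. The sender, the coefficients and the final output must be determined by the symbols already transmitted.

\begin{lemma}[Achievability]\label{lem_upper}
For every $N$, there is a linear strategy that computes $N$ instances of $F_{k,p}$ with zero error and transmits at most $O(Nk^4\log k)+\nu k^52^{T}$ symbols.
\end{lemma}
\textbf{Proof:} Put $G=k^3$ and $r=k^2$. Fix a matrix $M\in\F_p^{\rho\times G}$ in which any $2r$ columns are linearly independent, with
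\[
\rho=\lceil2r(1+\log G)\rceil=O(k^2\log k).
\]
The columns can be chosen greedily, since at most $(Gp)^{2r-1}<p^\rho$ vectors are combinations of at most $2r-1$ earlier columns. Distinct vectors $Y\in\F_p^G$ of weight at most $r$ then have distinct syndromes $MY$.

We use two operations on a single instance. To \emph{probe} a check, the nodes that appear in it send their measurements. This costs at most $2000k^2$ symbols. To \emph{download} a cluster, all its nodes send their measurements. This costs $S$ symbols.

\emph{The strategy.} Each unfinished instance $i$ has a nonempty \emph{live set} $R_i\subseteq[T]$, initially $[T]$. There are $m$ stages, and stage $v$ deals with cluster $v$.

At the start of a stage, sort the unfinished instances by their live sets. Divide each class into \emph{batches} of exactly $G$ instances. Fewer than $G$ instances of each class are left over. Finish these by having all $\nu$ nodes send their measurements.

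Consider a batch with common live set $R$. For $t\in R$, let $Y_t\in\F_p^G$ list the values of the check $y_v(t)$ in the $G$ instances. An instance is \emph{cleared} once a probe in this stage has shown that some check of its cluster $v$ is zero. The batch is handled as follows.
\begin{enumerate}
\item Each node of cluster $v$ multiplies the vector of its $G$ measurements by $M$, and sends the result. Each $Y_t$ is a known linear combination of these $S$ measurement vectors. Hence all nodes learn $MY_t$ for every $t\in R$.
\item The indices $t\in R$ are examined in increasing order, until one is accepted. If no vector of weight at most $r$ has syndrome $MY_t$, \emph{reject} $t$. Otherwise, let $\widehat Y_t$ be that vector. Go through the uncleared instances $i$ with $\widehat Y_t(i)=0$ one at a time, and probe $y_v(t)$ in each. As soon as a probe returns a nonzero value, \emph{reject} $t$ and move to the next index. If this never happens, \emph{accept} $t$.
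\item If an index was accepted, at most $r$ instances are uncleared. Download cluster $v$ in these instances. If all indices were rejected, call the batch \emph{dense}, and download cluster $v$ in all $G$ instances.
\item Consider each instance $i$ in which cluster $v$ was downloaded. If the cluster is special with pointer $t$, probe $y_w(t)$ for every $w\ne v$. Finish the instance, with output $1$ exactly when all these checks are zero. If the cluster is not special, delete from $R_i$ every $t$ with $y_v(t)\ne0$. If $R_i$ becomes empty, finish the instance with output $0$.
\end{enumerate}
Instances that are unfinished after stage $m$ receive output $0$. All decisions depend only on transmitted symbols, and the strategy is linear.

\emph{Correctness.} After stage $v$, every instance that has not been finished as a leftover, or through a special cluster, satisfies the following for the clusters processed in it.
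\begin{itemize}
\item None of these clusters is special, since each had a zero check or was downloaded and found not to be special.
\item For each $t\notin R_i$, one of these clusters has a nonzero $t$th check.
\end{itemize}
So there is no witness if $R_i$ becomes empty, or if all $m$ clusters have been processed. If cluster $v$ is found to be special with pointer $t$, then all its checks are nonzero. The only possible witness is then $(v,t)$, and Step 4 tests it. Note that this argument never assumes $\widehat Y_t=Y_t$.

\emph{Cost apart from dense downloads.} Step 1 costs $\rho S$ symbols per batch. Each probe in Step 2 clears a new instance or rejects an index, so there are at most $G+T=2G$ probes. If the batch is not dense, Step 3 costs at most $rS$ symbols. Per instance and per stage, these costs add up to at most
\[
\frac{\rho S+2G\cdot2000k^2+rS}{G}=1000\rho+5000k^2=O(k^2\log k).
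\]
Over $m=k^2$ stages, this gives $O(Nk^4\log k)$ symbols. The probes in Step 4 occur at most once for each instance, and cost at most $2000Nk^4$ symbols in all. There are at most $m2^TG$ leftover instances, which cost at most $\nu k^52^T$ symbols.

\emph{Cost of dense downloads.} If $\wt(Y_t)\le r$, then $\widehat Y_t=Y_t$, and $t$ cannot be rejected. In a dense batch we therefore have
\begin{equation}\label{eq_dense}
\wt(Y_t)>r\qquad\text{for every }t\in R.
\end{equation}
Give an unfinished instance the potential $\sum_{j=1}^{|R_i|}1/j$, and a finished instance the potential $0$. The total potential starts at no more than $N(1+\ln T)$, and never increases.

In a dense batch, let $d_i$ be the number of $t\in R$ with $Y_t(i)\ne0$. Step 4 either deletes these $d_i$ indices from $R_i=R$ or finishes instance $i$. In both cases, the potential of $i$ falls by at least $d_i/|R|$. By (\ref{eq_dense}), the total potential falls by at least
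\[
\sum_i\frac{d_i}{|R|}=\frac1{|R|}\sum_{t\in R}\wt(Y_t)>r.
\]
Over all stages, there are thus at most $N(1+\ln T)/r$ dense batches. Their downloads cost at most
\[
\frac{N(1+\ln T)}{r}\cdot GS=1000Nk^4(1+3\ln k)
\]
symbols. This completes the proof. $\Box$

For the lower bound, we first show that a small part of a cluster constrains very few of its checks. For a set of nodes $Q\subseteq[S]$, define
\[
K(Q)=\{\lambda\in\F_p^{2T}:\lambda H\text{ is zero outside }Q\}.
\]
Let $E(Q)\subseteq[2T]$ be the union of the supports of the vectors in the subspace $K(Q)$.

\begin{lemma}\label{lem_exposed}
Suppose $|Q|\le k^3$.
\begin{itemize}
\item[(a)] $|E(Q)|\le k/15$.
\item[(b)] Let $z\in\F_p^S$, and let $\eta\in\F_p^{2T}$ agree with $Hz$ on $E(Q)$. Then some $z'$ agrees with $z$ on $Q$ and satisfies $Hz'=\eta$.
\item[(c)] If $z$ is uniform on a coset of $\ker H$, then its restriction to $Q$ takes each value with probability at most $p^{-(|Q|-k/15)}$.
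\end{itemize}
\end{lemma}
\textbf{Proof:} (a) A nonzero $\lambda\in K(Q)$ has $\wt(\lambda H)\le k^3$, so $\wt(\lambda)<k/30$ by Lemma \ref{lem_matrix}. In a uniformly random element of $K(Q)$, each coordinate in $E(Q)$ is nonzero with probability $1-1/p\ge1/2$. Taking the expected weight gives $|E(Q)|/2\le k/30$.

(b) The subspace $\{Hw:w\text{ is zero on }Q\}$ has annihilator $K(Q)$. The vector $\eta-Hz$ is zero on $E(Q)$, so it is annihilated by $K(Q)$. It therefore equals $Hw$ for some $w$ that is zero on $Q$. Take $z'=z+w$.

(c) The linear forms supported on $Q$ that vanish on $\ker H$ are the forms $\lambda H$ with $\lambda\in K(Q)$. They form a space of dimension at most $|E(Q)|$. So the restriction of $z$ to $Q$ is uniform on an affine space of dimension at least $|Q|-|E(Q)|$. $\Box$

We now describe an \emph{adversary} that answers adaptive queries to distinct nodes in a single instance. Put $\eta^*=(\mathbf 1,0)$. For each cluster $v$, the adversary starts with a vector $z_v^0$ such that $Hz_v^0=\eta^*$.

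The first $k^3$ queries to cluster $v$ are answered according to $z_v^0$. Let $Q_v$ be the set of nodes answered in this way so far. The cluster is \emph{open} while $|Q_v|<k^3$. When $|Q_v|$ reaches $k^3$, the adversary fixes a vector $z_v^1$ that agrees with $z_v^0$ on $Q_v$ and satisfies
\begin{equation}\label{eq_completion}
Hz_v^1=\eta^*\ \text{ on }E(Q_v),\qquad Hz_v^1=0\ \text{ outside }E(Q_v).
\end{equation}
Such a vector exists by Lemma \ref{lem_exposed}(b), and the adversary takes the first one in some fixed order. Later queries to the cluster are answered according to $z_v^1$.

\begin{lemma}[Lower bound]\label{lem_lower}
As long as some cluster is open, both values of $F_{k,p}$ are consistent with the adversary's answers. In particular, this holds after any sequence of fewer than $k^5$ queries. Moreover, $\log L(F_{k,2})\ge k^5/2$.
\end{lemma}
\textbf{Proof:} Let $u$ be an open cluster. Complete each cluster $v\ne u$ to a vector that satisfies (\ref{eq_completion}). For a cluster that is no longer open, use $z_v^1$. For an open cluster, use Lemma \ref{lem_exposed}(b). All these clusters have $y'_v=0$, so none of them is special.

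By Lemma \ref{lem_exposed}(a),
\[
\sum_{v=1}^m|E(Q_v)|\le\frac{mk}{15}<T.
\]
Hence there is a $t\in[T]$ such that neither $t$ nor $T+t$ belongs to any $E(Q_v)$. Then $y_v(t)=0$ for all $v\ne u$. The vector $(\mathbf 1,e_t)$ differs from $\eta^*$ only in coordinate $T+t$. By Lemma \ref{lem_exposed}(b), cluster $u$ can be completed so that it is special with pointer $t$, and the function is then $1$. It can also be completed by $z_u^0$. In that case no cluster is special, and the function is $0$. Since it takes $mk^3=k^5$ queries to leave no cluster open, the first two statements follow.

Now let $p=2$. Choose the $z_v^0$ independently and uniformly from $\{z:Hz=\eta^*\}$, and run a smallest decision tree against the adversary. No cluster is open at the leaf that is reached. The path to a given leaf specifies all the sets $Q_v$, each of size $k^3$, and the restriction of $z_v^0$ to $Q_v$. By Lemma \ref{lem_exposed}(c), this leaf is reached with probability at most
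\[
2^{-m(k^3-k/15)}\le2^{-k^5/2}.
\]
The probabilities of the leaves add up to $1$, so there are at least $2^{k^5/2}$ leaves. $\Box$

\noindent\textbf{Proof of Theorem \ref{thm_main}:} Take the largest $k$ with $1000k^5\le n$. Let $f$ be $F_{k,2}$ applied to the first $1000k^5$ measurements. Lemma \ref{lem_upper} gives $C(f)=O(k^4\log k)$, and Lemma \ref{lem_lower} gives $\log L(f)\ge k^5/2$. $\Box$

\subsubsection{Discussion of Theorem \ref{thm_main}}
\begin{itemize}
\item[(a)] Both $D_1(f)$ and $\log L(f)$ are $\Theta(n)$. Unlike the saving for the AND function, this one cannot be obtained by compressing the messages of an unbalanced tree.
\item[(b)] By Theorem \ref{thm_random}, every randomized tree for $f$ has cost (\ref{eq_renyi}) at least $\Omega(n)$. For a deterministic strategy on $N$ instances, that cost is at most the number of bits. So the $n$-node version of the zero-error R\'enyi information complexity of \cite{PP} also fails to be additive, by a polynomial factor.
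\item[(c)] The rate in Theorem \ref{thm_main} is reached at block length $2^{O(n^{3/5})}$. We need long blocks only to form batches with a common live set.
\end{itemize}

\subsection{Extension to symmetric functions over general alphabets}
The pointer function gives different roles to different nodes. To make it symmetric, we include the role in the measurement. We also divide each field element additively among many nodes. A single-instance strategy then cannot narrow down that element until most of these nodes have revealed their measurements completely. A linear strategy loses nothing from this division.

\begin{theorem}\label{thm_symmetric_gap}
For every sufficiently large $b$ and every $n\ge2^{b+1}$, there is a symmetric function $g:(\{0,1\}^b)^n\to\{0,1\}$ such that
\[
\log L(g)=\Omega(nb)\qquad\text{and}\qquad C(g)=O(n\log b).
\]
\end{theorem}

To define $g$, put $k=\lfloor b/2\rfloor$, and choose a prime $p$ with $2^k<p\le2^{k+1}$. For large $b$ we have $\nu p\le2^b$. We can therefore identify $[\nu]\times\F_p$ with a subset of the alphabet. The two components of a measurement are its \emph{label} and its \emph{value}. Symbols outside this subset have label $0$.

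Fix integers $w_1,\ldots,w_\nu\in\{\lfloor n/\nu\rfloor,\lceil n/\nu\rceil\}$ with sum $n$. Since $n\ge2\nu p$,
\begin{equation}\label{eq_counts}
w_j\ge2p\qquad\text{and}\qquad\frac n{2\nu}\le w_j\le\frac{2n}\nu.
\end{equation}
An assignment of labels to the nodes is \emph{valid} if each label $j\in[\nu]$ occurs exactly $w_j$ times. If the assignment is not valid, put $g=0$. Otherwise, let $\sigma_j\in\F_p$ be the sum of the values with label $j$, and put
\[
g=F_{k,p}(\sigma_1,\ldots,\sigma_\nu).
\]
This function is total and is unchanged by permutations of the nodes.

\noindent\textbf{Proof of achievability:} Every node first announces its label in every instance. This costs $n\lceil\log(\nu+1)\rceil=O(n\log b)$ bits per instance, and settles the instances whose assignment is not valid.

Sort the other instances by their assignment of labels. On each class, simulate the strategy of Lemma \ref{lem_upper} with inputs $\sigma_1,\ldots,\sigma_\nu$. When that strategy asks its node $j$ for a linear combination, each of the $w_j$ nodes with label $j$ sends the same combination of its own values. The sum of these symbols is the requested symbol.

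By (\ref{eq_counts}), one simulated symbol costs at most $(2n/\nu)(k+1)$ bits. The number of classes is bounded independently of $N$, so the additive term in Lemma \ref{lem_upper} does not affect the rate. The simulation thus costs
\[
O(k^4\log k)\cdot\frac{2n(k+1)}{1000k^5}=O(n\log b)
\]
bits per instance.

\noindent\textbf{Proof of lower bound:} The Cauchy--Davenport theorem \cite{TV} states that $|A+B|\ge\min\{p,|A|+|B|-1\}$ for nonempty $A,B\subseteq\F_p$. Consequently, a sum of nonempty subsets of $\F_p$ is all of $\F_p$ if at least $p-1$ of them have two or more elements.

Take any single-instance strategy for $g$, and fix a valid assignment of labels. At a vertex of its tree, let $A_i\subseteq\F_p$ be the set of values of node $i$ that are consistent with the transcript. We define a random walk from the root to a leaf. Alongside it we run the adversary of Lemma \ref{lem_lower}, with a fixed choice of the vectors $z_v^0$. Initially all labels are \emph{undecided}, and $A_i=\F_p$ for every node.

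When a node $i$ with an undecided label $j$ transmits, its bit divides $A_i$ into two parts. The walk chooses a part with probability proportional to its size. Among the nodes with label $j$, the number that still have two or more possible values falls by at most one in such a step. When this number reaches $p-1$, the label becomes \emph{decided}. We then query the adversary for $\sigma_j$. For the nodes with label $j$, we choose values in their sets $A_i$, by a fixed rule, that add up to the adversary's answer. This is possible by Cauchy--Davenport. From then on, the walk follows these values whenever one of these nodes transmits.

Suppose the walk ends with fewer than $k^5$ decided labels. Within the box of the leaf, the sums of the decided labels can be set to the adversary's answers. By Cauchy--Davenport, the sums of the undecided labels can be set arbitrarily at the same time. By Lemma \ref{lem_lower}, $g$ takes both values on this box, which is impossible. So at least $k^5$ labels are decided.

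The whole state of the walk is determined by the path it has taken. The probability of a path is the product over all nodes of $|A_i|/p$. Here $A_i$ is taken at the time when the label of $i$ is decided, or at the leaf if it is never decided. A decided label $j$ has $w_j-p+1$ nodes with $|A_i|=1$ at that time. By (\ref{eq_counts}), $w_j-p+1\ge w_j/2\ge n/(4\nu)$. Every leaf is therefore reached with probability at most
\[
p^{-k^5n/(4\nu)}=p^{-n/4000}.
\]
It follows that $\log L(g)\ge nk/4000=\Omega(nb)$. $\Box$

\section{Concluding remarks}
We have shown that worst-case block computation in a collocated network cannot be reduced, even up to a constant factor, to choosing a good single-instance strategy and compressing its messages. That design is within one bit of optimal for symmetric functions of Boolean measurements. For general Boolean functions, linear coding across instances can improve on it polynomially. For symmetric functions of $b$-bit measurements, it can reduce the cost per node from $\Omega(b)$ bits to $O(\log b)$ bits.

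Several questions are not settled here. Theorems \ref{thm_quadratic} and \ref{thm_main} place the largest exponent relating $\log L(f)$ to $C(f)$ between $5/4$ and $2$, ignoring logarithmic factors, and we have not determined it. Theorem \ref{thm_one_bit} does not give the exact rate of every interval function. For the function that tests whether three bits are all equal, our bounds are $\log5$ and $\log6$. Our gains require a growing number of nodes, and give no separation for two nodes. Finally, we do not know whether a polynomial gain is possible with blocks of polynomial length.

\appendices
\section{Proof of Theorem \ref{thm_random}}\label{app_random}
For a box $B\subseteq\{0,1\}^n$, let $L(B)$ be the least number of leaves of a decision tree for $f$ restricted to $B$, with $L(\emptyset)=0$. For functions $a_1,\ldots,a_n:\{0,1\}\to[0,\infty)$, define
\[
\Phi(a_1,\ldots,a_n)=\int_{(0,\infty)^n}L\Big(\prod_{j=1}^n\{x_j:a_j(x_j)>s_j\}\Big)\,ds.
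\]

We claim that $\Phi$ is subadditive in each $a_j$. Fix the other functions and their integration variables. Let $\ell_0$, $\ell_1$ and $\ell_*$ be the values of $L$ when the $j$th factor of the box is $\{0\}$, $\{1\}$ and $\{0,1\}$. A tree may query node $j$ first, so $\ell_*\le\ell_0+\ell_1$. The integral over $s_j$ therefore equals
\[
\max\big\{\ell_0a_j(0)+(\ell_*-\ell_0)a_j(1),\ (\ell_*-\ell_1)a_j(0)+\ell_1a_j(1)\big\}.
\]
Indeed, it equals the first expression if $a_j(0)\ge a_j(1)$ and the second otherwise, and the first exceeds the second by $(\ell_0+\ell_1-\ell_*)(a_j(0)-a_j(1))$. A maximum of linear functions is subadditive, which proves the claim.

In a randomized tree, the probability of reaching a vertex $v$ on input $x$ is $\prod_ja_{v,j}(x_j)$. Here $a_{v,j}$ is the product of the branching probabilities used by node $j$ on the way to $v$. In passing to the children of $v$, the sender's factor is split into a sum, and the other factors do not change. So the value of $\Phi$ at $v$ is at most the sum of its values at the children.

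At the root, $\Phi=L(f)$. At a leaf $\tau$, every nonempty box in the integral is monochromatic, so
\[
\Phi=\prod_j\max_{x_j}a_{\tau,j}(x_j)=\max_xP(\tau|x).
\]
Summing over the leaves proves the theorem. $\Box$

\section{Proof of Lemma \ref{lem_matrix}}\label{app_matrix}
For $1\le a\le2T$, put $d_a=k^2\min\{a,k\}$. At most $p^{2d_a}$ vectors in $\F_p^{2T}$ have weight $a$. For $a\ge k$, this is the total number of vectors. For $a<k$, the number is at most $(2k^3p)^a\le p^{2k^2a}$. The case $p=2$ of this count shows that there are at most $2^{2d_a}$ sets of $a$ rows.

We first choose where $H$ may be nonzero. Mark each entry independently with probability $1/k$. A row has $1000k^2$ marks in expectation. By the Chernoff bound, it has more than $2000k^2$ marks with probability at most $e^{-1000k^2/3}$.

Fix a set of $a$ rows. Each column has a mark in one of these rows with probability
\[
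1-\left(1-\frac1k\right)^a\ge\frac{\min\{a,k\}}{2k},
\]
independently of the other columns. The expected number of such columns is at least $500d_a$. By the Chernoff bound, there are fewer than $250d_a$ with probability at most $e^{-62d_a}$. Since
\[
2k^3e^{-1000k^2/3}+\sum_{a=1}^{2T}2^{2d_a}e^{-62d_a}\le4k^3e^{-60k^2}<1,
\]
we can fix a marking in which each row has at most $2000k^2$ marks, and each set of $a$ rows has marks in at least $250d_a$ columns.

Now give the marked entries independent uniform values in $\F_p$, and set the other entries to zero. Property (i) holds. Let $\lambda$ have weight $a$, and choose $250d_a$ columns that have a mark in the support of $\lambda$. The corresponding coordinates of $\lambda H$ are independent and uniform. If $\wt(\lambda H)\le30d_a$, then some $220d_a$ of them are zero. This has probability at most
\[
\binom{250d_a}{30d_a}p^{-220d_a}\le\left(\frac{250e}{30}\right)^{30d_a}p^{-220d_a}\le2^{150d_a}p^{-220d_a}\le p^{-70d_a}.
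\]
Property (ii) thus fails with probability at most $\sum_ap^{-68d_a}\le2k^32^{-68k^2}<1$. $\Box$

\end{document}
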